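\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[colorlinks=false]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ep{\varepsilon}
\def\norm#1{\Vert#1\Vert}

\begin{document}
\title[Condensates in an asymmetric trap]{Fast rotating condensates in an asymmetric trap: a short proof by restriction to the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Aftalion, Blanc and Lerner on the lowest Landau level energy of a Bose--Einstein condensate in an anisotropic harmonic trap. For strong anisotropy, Plancherel's formula expresses the energy exactly through the restriction of the wave function to the long axis of the trap. The one-dimensional limit and the convergence of minimizers are read off from this identity, with no Taylor expansion and no compactness argument. The proof also covers part of the intermediate regime, which had been left open. For weak anisotropy, one $L^1$ estimate gives the energy of the hexagonal trial state with a smaller error term; we correct a factor $\sqrt2$ in the original statement.
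\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

A Bose--Einstein condensate rotating almost as fast as its trap allows is described by a state of the lowest Landau level, that is, an entire function times a Gaussian. The zeroes of the entire function are the vortices. For a round trap, A.~Aftalion, X.~Blanc and F.~Nier \cite{ABN} bounded the energy from above by means of a hexagonal vortex lattice. D.-T.~Nguyen and N.~Rougerie \cite{NR} obtained the energy asymptotics in terms of an implicit constant. Recently G.~Di~Fratta and V.~Slastikov \cite{DS} identified that constant with the hexagonal one, using a Gaussian minorant from \cite{OA}; see also \cite{Ch}.

Anisotropic traps were considered by A.~Fetter \cite{F} and, in the limit of an infinite channel, in \cite{SS,SP,MKOS}. Their mathematical study is due to A.~Aftalion, X.~Blanc and N.~Lerner \cite{ABL}, who found two regimes. Weak anisotropy resembles the round case. Under strong anisotropy a new behaviour appears: the condensate is Gaussian in one direction and solves a one-dimensional problem in the other. The purpose of this note is to prove both results by elementary means. No result of \cite{ABL} is used in the proofs.

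\subsection{The model and its mathematical formulation}

We write $z=x_1+ix_2$ for $x\in\R^2$, and $\norm{\cdot}_r$ for the $L^r$ norm. Given $\ep,\kappa,g_0>0$, set
\begin{gather}
\Lambda_0=\bigl\{u\in L^2(\R^2):\ u=\varphi(z)e^{-\pi|z|^2/2},\ \varphi\text{ entire}\bigr\},\\
E(u)=\int_{\R^2}\frac12(\ep^2x_1^2+\kappa^2x_2^2)|u|^2+\frac{g_0}2|u|^4,\\
I(\ep,\kappa)=\inf\bigl\{E(u):\ u\in\Lambda_0,\ \norm u_2=1\bigr\}.
\end{gather}
Both theorems of \cite{ABL} are statements about this minimization problem, which is derived there from the Gross--Pitaevskii energy. If $\omega$ is the rotation speed and $\nu$ the anisotropy of the trap, then $\ep^2=1-\omega^2-\nu^2$ and $\kappa$ is comparable to $\nu+\ep$. Under the standing assumption $\omega\ge\omega_0>0$ of \cite[\S4.4]{ABL}, $\kappa$ is bounded and $g_0$ stays in a compact subset of $(0,\infty)$. We treat $\ep,\kappa$ as free parameters and fix $g_0$; Remark \ref{rem:g} allows $g_0$ to vary.

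The orthogonal projection onto $\Lambda_0$ is the integral operator \cite{Ba}
\begin{equation}\label{proj}
\Pi_0u(z)=\int_{\R^2}e^{\pi z\bar\zeta-\frac\pi2(|z|^2+|\zeta|^2)}\,u(\zeta)\,d\zeta_1d\zeta_2 ,
\end{equation}
whose kernel has modulus $e^{-\pi|z-\zeta|^2/2}$.

\subsection{Main results}

\subsubsection{Weakly anisotropic case}
Let $\tau=e^{2i\pi/3}$, $\tau_I=\operatorname{Im}\tau$, and
\[
u_\tau=e^{\frac\pi2(z^2-|z|^2)}\,\Theta(\sqrt{\tau_I}\,z),\qquad
\Theta(\zeta)=\frac1i\sum_{n\in\Z}(-1)^ne^{i\pi\tau(n+1/2)^2+(2n+1)i\pi\zeta}.
\]
Since $\Theta(\zeta+1)=-\Theta(\zeta)$ and $\Theta(\zeta+\tau)=-e^{-i\pi\tau-2i\pi\zeta}\Theta(\zeta)$, the modulus of $u_\tau$ is periodic under the lattice $\tau_I^{-1/2}(\Z+\tau\Z)$. With $\fint$ denoting the mean over a cell, the Abrikosov constant is
\[
b=\fint|u_\tau|^4\Big/\Bigl(\fint|u_\tau|^2\Bigr)^2\approx1.1596
\]
(see \cite{ABN} for its value). Define $\rho\ge0$ by
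\begin{gather}\label{rho}
\rho(x)^2=\frac2{\pi L_1L_2}\Bigl(1-\frac{x_1^2}{L_1^2}-\frac{x_2^2}{L_2^2}\Bigr)_+,\\
\notag
L_1=\Bigl(\frac{4g_0b\kappa}{\pi\ep^3}\Bigr)^{1/4},\qquad
L_2=\Bigl(\frac{4g_0b\ep}{\pi\kappa^3}\Bigr)^{1/4}.
\end{gather}

\begin{theorem}\label{th:weak}
Assume that $\ep\le\kappa$ and $\kappa^3/\ep\to0$, and let $v=\Pi_0(\rho u_\tau)$. Then
\begin{equation}\label{weak}
\frac23\sqrt{\frac{g_0\ep\kappa}\pi}<I(\ep,\kappa)\le E\Bigl(\frac v{\norm v_2}\Bigr)
=\frac23\sqrt{\frac{g_0b\ep\kappa}\pi}+O\Bigl(\sqrt{\ep\kappa}\,\Bigl(\frac{\kappa^3}\ep\Bigr)^{1/4}\Bigr).
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{ABL}, with the same trial function and with the exponent $1/4$ in place of $1/8$. In the arXiv version of that theorem both square roots contain $2g_0$ instead of $g_0$. The factor $2$ is a slip: the inverted parabola from which the lower bound is obtained there has the energy on the left of \eqref{weak}. The upper bound with $2g_0$ follows from \eqref{weak}. The lower bound with $2g_0$ contradicts \eqref{weak}, because $b<2$.

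\subsubsection{Strongly anisotropic case}
The limiting problem is
\[
J=\inf\bigl\{\mathcal E(q):\ \norm q_{L^2(\R)}=1\bigr\},\qquad
\mathcal E(q)=\int_\R\frac12t^2|q|^2+\frac{g_0}2|q|^4\,dt .
\]
By Lemma \ref{lem:TF} below, its unique nonnegative minimizer $p$ is given by
\begin{equation}\label{p}
p(t)^2=\frac{(R^2-t^2)_+}{2g_0},\qquad R=\Bigl(\frac{3g_0}2\Bigr)^{1/3}.
\end{equation}
For $u\in\Lambda_0$ we put
\begin{equation}\label{U}
U(x)=\ep^{-1/3}\bigl|u(\ep^{-2/3}x_1,x_2)\bigr|,\qquad
U_0(x)=2^{1/4}e^{-\pi x_2^2}\,p(x_1).
\end{equation}

\begin{theorem}\label{th:strong}
Let $\ep\to0$, with $\kappa$ bounded (or only $\kappa\ep^{1/3}\to0$) and
\begin{equation}\label{cond}
\kappa^2\ge\ep^2+2\pi R^2\ep^{2/3}.
\end{equation}
Then
\begin{equation}\label{limit}
\ep^{-2/3}\Bigl(I(\ep,\kappa)-\frac{\kappa^2}{8\pi}\Bigr)\longrightarrow J .
\end{equation}
If $u$ is a minimizer, or more generally if $u\in\Lambda_0$, $\norm u_2=1$ and $E(u)\le I(\ep,\kappa)+o(\ep^{2/3})$, then $U\to U_0$ in $L^2(\R^2)\cap L^4(\R^2)$.
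\end{theorem}

Condition \eqref{cond} eventually holds when $\ep^{1/3}/\kappa\to0$, so this contains \cite[Theorem 1.2]{ABL}. It also holds when $\kappa\ep^{-1/3}$ tends to a constant larger than $\sqrt{2\pi}R$, a case that belongs to the regime left open in \cite{ABL}.

The only earlier proof of \eqref{limit} known to us is the original one. Its upper bound rests on the Taylor expansion of a trial function, with several weighted remainder estimates. Its lower bound combines an identity of E.~Carlen \cite{Ca} with the spectral theory of the harmonic oscillator and a weak compactness argument. We replace all of this by one formula, \eqref{key}. It writes $E(u)$ in terms of $f(t)=2^{-1/4}u(t,0)$ as a transverse energy plus the two terms of a one-dimensional functional, with Gaussian weights in Fourier space. The weights are at least $1$, which gives the lower bound. They are close to $1$ if $f$ has only low frequencies, which gives the upper bound. The mass of $f$ is less than that of $u$, but under \eqref{cond} the transverse energy pays for the difference.

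The tools are classical. Formula \eqref{iso} is the isometry of the Segal--Bargmann transform in its heat kernel form \cite{Ba}, \cite[\S2]{HM}. Expanding the states of a channel in plane waves, in the Landau gauge, is standard in physics \cite{SS,MKOS}. What we add is the use of this isometry for the three entire functions $F$, $zF$ and $F^2$ attached to $u$, and the resulting inequality \eqref{lower}. For Theorem \ref{th:weak} we keep the construction of \cite{ABN,ABL}; the simplification is that one $L^1$ estimate replaces the weighted $L^r$ estimates and the interpolation arguments.

Section \ref{sec:FB} contains the energy identity and a lemma on inverted parabolas. Theorem \ref{th:weak} is proved in Section \ref{sec:weak} and Theorem \ref{th:strong} in Section \ref{sec:strong}. These two sections are independent of each other.

\subsubsection*{Open questions}
We do not claim that the constant $2\pi$ in \eqref{cond} is optimal. The computations of \cite{SS,MKOS} for a channel suggest that rows of vortices appear below a critical value of $\kappa\ep^{-1/3}$. We determine neither that value nor the limiting problem below it.

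\section{The energy in the Fock--Bargmann space}\label{sec:FB}

\subsection{Entire functions and Gaussian weights}
Let $\hat h(k)=\int_\R h(t)e^{-2i\pi kt}dt$ and $G(y)=2^{1/4}e^{-\pi y^2}$. For $m\in\{2,4\}$, the function $G^m=\sqrt m\,e^{-\pi my^2}$ is an even probability density, and
\begin{equation}\label{gauss}
e^{-4\pi ky}\,G(y)^m=e^{4\pi k^2/m}\,G(y+2k/m)^m .
\end{equation}
The variance of $G^2$ is $1/(4\pi)$.

\begin{lem}\label{lem:trace}
Let $m\in\{2,4\}$, let $H$ be entire with $\int_{\R^2}|H(z)|^2G(x_2)^mdx<\infty$, and let $h$ be the restriction of $H$ to $\R$. Then $h\in L^2(\R)$ and
\begin{align}
\int_{\R^2}|H|^2G(x_2)^m&=\int_\R e^{4\pi k^2/m}|\hat h|^2\,dk,\label{iso}\\
\int_{\R^2}|H|^2G(x_2)^m&\ge\norm h_2^2+\int_{\R^2}|H(z)-h(x_1)|^2G(x_2)^m.\label{defect}
\end{align}
If $m=2$, then also
\begin{equation}\label{moment}
\int_{\R^2}x_2^2|H|^2G(x_2)^2=\int_\R\Bigl(k^2+\frac1{4\pi}\Bigr)e^{2\pi k^2}|\hat h|^2\,dk .
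\end{equation}
\end{lem}

\begin{proof}
As $H$ is square integrable on horizontal strips, it has a Fourier transform $\widetilde H(k,x_2)$ in $x_1$. The Cauchy--Riemann equation reads $\partial_2\widetilde H=-2\pi k\widetilde H$ in the sense of distributions, so $\widetilde H=e^{-2\pi kx_2}\phi(k)$ for some function $\phi$. Plancherel's formula in $x_1$, followed by integration of \eqref{gauss} in $y=x_2$, gives \eqref{iso} and \eqref{moment} with $\phi$ in place of $\hat h$. In particular $e^{2\pi k^2/m}\phi\in L^2$, so $\int\phi(k)e^{2i\pi kz}dk$ is entire. It equals $H$ almost everywhere, hence everywhere, and $\phi=\hat h$.

By Plancherel again, the last integral in \eqref{defect} is
\[
\int_\R|\hat h(k)|^2\int_\R\bigl(e^{-4\pi ky}-2e^{-2\pi ky}+1\bigr)G(y)^m\,dy\,dk
=\int_\R|\hat h|^2\bigl(e^{4\pi k^2/m}-2e^{\pi k^2/m}+1\bigr)dk,
\]
which is at most $\int|\hat h|^2(e^{4\pi k^2/m}-1)\,dk$.
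\end{proof}

\subsection{The energy in terms of the restriction to the axis}
Since $z^2-|z|^2=-2x_2^2+2ix_1x_2$, the elements of $\Lambda_0$ are exactly the $L^2$ functions of the form
\begin{equation}\label{gauge}
u(x)=F(z)\,G(x_2)\,e^{i\pi x_1x_2},\qquad F\text{ entire}.
\end{equation}
We write $f$ for the restriction of $F$ to $\R$. By \eqref{iso},
\begin{equation}\label{mass}
\norm u_2^2=\int_\R e^{2\pi k^2}|\hat f|^2\,dk\ge\norm f_2^2 .
\end{equation}

\begin{pro}
If $u\in\Lambda_0$, $\norm u_2=1$ and $E(u)<\infty$, then
\begin{multline}\label{key}
E(u)-\frac{\kappa^2-\ep^2}{8\pi}
=\frac{\kappa^2-\ep^2}2\int_\R k^2e^{2\pi k^2}|\hat f|^2\,dk\\
+\frac{\ep^2}2\int_\R e^{2\pi k^2}\bigl|\widehat{tf}\bigr|^2\,dk
+\frac{g_0}2\int_\R e^{\pi k^2}\bigl|\widehat{f^2}\bigr|^2\,dk .
\end{multline}
\end{pro}

\begin{proof}
Write $\ep^2x_1^2+\kappa^2x_2^2=(\kappa^2-\ep^2)x_2^2+\ep^2|z|^2$. Apply \eqref{moment} to $H=F$, then \eqref{iso} to $H=zF$ with $m=2$ and to $H=F^2$ with $m=4$.
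\end{proof}

\subsection{The inverted parabola}
The usual completion of the square in Thomas--Fermi theory will be needed in dimensions $1$ and $2$, for densities of arbitrary mass.

\begin{lem}\label{lem:TF}
Let $V\ge0$ on $\R^d$ and $\mu>0$ be such that $n_0=(\mu-V)_+/g_0$ has integral $1$. Set $T(n)=\int Vn+\frac{g_0}2n^2$. Then, for every integrable $n\ge0$,
\[
T(n)+\mu\Bigl(1-\int n\Bigr)\ge T(n_0)+\frac{g_0}2\norm{n-n_0}_2^2 .
\]
\end{lem}

\begin{proof}
Since $V-\mu\ge-g_0n_0$, with equality where $n_0>0$, we have
\[
(V-\mu)n+\tfrac{g_0}2n^2\ge\tfrac{g_0}2(n-n_0)^2-\tfrac{g_0}2n_0^2,
\]
with equality for $n=n_0$. Subtract the case $n=n_0$ and integrate.
\end{proof}

For $d=1$, $V=t^2/2$ and $\mu=R^2/2$ we get $n_0=p^2$. Thus $J=\mathcal E(p)$, and for all $q\in L^2(\R)$,
\begin{equation}\label{TF1}
\mathcal E(q)+\frac{R^2}2\bigl(1-\norm q_2^2\bigr)\ge J+\frac{g_0}2\bigl\Vert|q|^2-p^2\bigr\Vert_2^2 .
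\end{equation}

\section{Weak anisotropy}\label{sec:weak}

In this section $w$ is the positive multiple of $u_\tau$ with $\fint|w|^2=1$, so that $\fint|w|^4=b$. We set $P(X)=\sqrt{2/\pi}\,(1-|X|^2)_+^{1/2}$. This function belongs to $W^{1,1}(\R^2)$ and satisfies
\begin{equation}\label{P}
\int P^2=1,\qquad\int|X|^2P^2=\frac\pi4\int P^4=\frac13 .
\end{equation}

\subsection{An approximation result}

\begin{lem}\label{lem:approx}
Let $A$ be a diagonal matrix with entries in $(0,\eta]$, where $\eta\le1$, and let $\psi=\Pi_0\bigl(P(A\,\cdot)w\bigr)$. For $m\in\{2,4\}$ and $j\in\{0,2\}$,
\[
\det A\int_{\R^2}|Ax|^j|\psi(x)|^m\,dx=\fint|w|^m\int_{\R^2}|X|^jP^m\,dX+O(\eta),
\]
with an absolute constant in the error term.
\end{lem}

\begin{proof}
If $\Phi\in W^{1,1}(\R^2)$ is supported in the closed unit disc, then
\begin{equation}\label{shift}
\int(1+|X|^2)\,|\Phi(X+Y)-\Phi(X)|\,dX\le2(1+|Y|)^2\,|Y|\,\norm{\nabla\Phi}_1,
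\end{equation}
because the integrand vanishes for $|X|>1+|Y|$.

The function $w=\varphi(z)e^{-\pi|z|^2/2}$ is bounded and $\varphi$ is entire. Putting $\zeta=z+\xi$ in \eqref{proj} and using the mean value property, we find
\[
\Pi_0w(z)=e^{-\pi|z|^2/2}\int\varphi(z+\xi)e^{-\pi\xi\bar z}\,e^{-\pi|\xi|^2}\,d\xi_1d\xi_2=w(z).
\]
Therefore
\[
|\psi(x)-P(Ax)w(x)|\le\norm w_\infty\int e^{-\pi|y|^2/2}\,|P(Ax+Ay)-P(Ax)|\,dy .
\]
Both $\psi$ and $P(A\,\cdot)w$ are bounded by $2\norm w_\infty$, so the same bound holds, up to a constant, for $\bigl||\psi|^m-P(Ax)^m|w|^m\bigr|$. Multiply it by $|Ax|^j$, integrate in $x$, and use \eqref{shift} for $P$ with $X=Ax$ and $Y=Ay$. Setting $\Phi=|X|^jP^m$ and $W=|w|^m$, we obtain
\[
\det A\int|Ax|^j|\psi|^m\,dx=\det A\int\Phi(Ax)W(x)\,dx+O(\eta).
\]
Finally, if $Q$ is a period cell, then $\fint_QW(x+y)\,dy=\fint W$ for all $x$. Hence
\[
\det A\int\Phi(Ax)\Bigl(W(x)-\fint W\Bigr)dx
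=\det A\fint_Q\int\bigl(\Phi(Ax)-\Phi(Ax-Ay)\bigr)W(x)\,dx\,dy ,
\]
and this is $O(\eta)$ by \eqref{shift}.
\end{proof}

\subsection{Energy bounds}

\begin{proof}[Proof of Theorem \ref{th:weak}]
Let $A=\operatorname{diag}(1/L_1,1/L_2)$ and $\mu=\sqrt{g_0b\ep\kappa/\pi}$. Then
\begin{gather}\label{scal}
V(x):=\tfrac12(\ep^2x_1^2+\kappa^2x_2^2)=\mu|Ax|^2,\qquad
\tfrac12g_0b\det A=\tfrac\pi4\mu,\\
\notag\rho(x)=(\det A)^{1/2}P(Ax).
\end{gather}
So $v$ is a constant multiple of $\psi$. Since $L_2\le L_1$, Lemma \ref{lem:approx} applies with $\eta=1/L_2=O((\kappa^3/\ep)^{1/4})$. With \eqref{P}, it gives $\det A\,\norm\psi_2^2=1+O(\eta)$ and
\[
E\Bigl(\frac v{\norm v_2}\Bigr)=\mu\Bigl(\int|X|^2P^2+\frac\pi4\int P^4+O(\eta)\Bigr)=\frac23\mu+O(\mu\eta).
\]
This is the upper bound.

For the lower bound, replace $b$ by $1$ in \eqref{rho}, in $\mu$ and in \eqref{scal}. Then $n_0=\rho^2$ equals $(\mu-V)_+/g_0$, and \eqref{P} gives $\int n_0=1$ and $T(n_0)=\frac23\mu$. By Lemma \ref{lem:TF},
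\[
E(u)\ge\frac23\sqrt{\frac{g_0\ep\kappa}\pi}+\frac{g_0}2\bigl\Vert|u|^2-n_0\bigr\Vert_2^2\qquad\text{if }\norm u_2=1 .
\]
Suppose that the first inequality in \eqref{weak} were an equality. A minimizing sequence would then satisfy $|u_\ell|^2\to n_0$ in $L^2$. The entire functions $u_\ell e^{\pi|z|^2/2}$ are bounded in $L^2_{\rm loc}$, so a subsequence converges locally uniformly. The limit would be a nonzero entire function with compact support, which is impossible.
\end{proof}

\section{Strong anisotropy}\label{sec:strong}

We assume \eqref{cond} and set $\delta=\ep^{2/3}$. Functions $f$ and $q$ on $\R$ are related by $f(t)=\delta^{1/2}q(\delta t)$, so that
\begin{equation}\label{scale}
\norm f_2=\norm q_2,\qquad\frac{\ep^2}2\norm{tf}_2^2+\frac{g_0}2\norm{f^2}_2^2=\delta\,\mathcal E(q).
\end{equation}

\subsection{Upper bound for the energy}

\begin{lem}\label{lem:up}
If $\norm q_2=1$ and $\hat q$ is smooth with support in $[-K,K]$, then
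\[
I(\ep,\kappa)\le\frac{\kappa^2}{8\pi}+\delta\,e^{4\pi\delta^2K^2}\Bigl(\mathcal E(q)+\frac12K^2\kappa^2\delta\Bigr).
\]
\end{lem}

\begin{proof}
The entire function $F(z)=\int\hat f(k)e^{2i\pi kz}dk$ is $O\bigl((1+|z|)^{-N}e^{2\pi\delta K|x_2|}\bigr)$ for every $N$. So \eqref{gauge} defines an element $u$ of $\Lambda_0$ with finite energy, and $\norm u_2\ge1$ by \eqref{mass}. Apply \eqref{key} to $u/\norm u_2$. The normalization can only decrease the three terms on the right. The functions $\hat f$ and $\widehat{tf}$ vanish for $|k|>\delta K$, and $\widehat{f^2}$ vanishes for $|k|>2\delta K$. Hence the three exponential weights may be replaced by $e^{4\pi\delta^2K^2}$, and the factor $k^2$ by $\delta^2K^2$. Plancherel's formula and \eqref{scale} conclude the proof.
\end{proof}

\subsection{Lower bound for the energy}

\begin{lem}\label{lem:low}
Under \eqref{cond}, every $u\in\Lambda_0$ with $\norm u_2=1$ satisfies
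\begin{equation}\label{lower}
E(u)\ge\frac{\kappa^2-\ep^2}{8\pi}+\delta\Bigl(J+\frac{g_0}4\norm{U-U_0}_4^4\Bigr).
\end{equation}
\end{lem}

\begin{proof}
We may assume $E(u)<\infty$, and we estimate the three terms on the right of \eqref{key}. By the inequality $se^s\ge e^s-1$, then \eqref{mass} and \eqref{cond}, the first one is at least
\[
\frac{\kappa^2-\ep^2}{4\pi}\int_\R\bigl(e^{2\pi k^2}-1\bigr)|\hat f|^2\,dk
=\frac{\kappa^2-\ep^2}{4\pi}\bigl(1-\norm f_2^2\bigr)
\ge\delta\,\frac{R^2}2\bigl(1-\norm q_2^2\bigr).
\]
The second is at least $\frac{\ep^2}2\norm{tf}_2^2$. The third equals $\frac{g_0}2\int|F^2|^2G(x_2)^4$. By \eqref{defect} for $H=F^2$, it is at least
\[
\frac{g_0}2\norm{f^2}_2^2+\frac{g_0}2\int_{\R^2}\bigl(|u|^2-|f(x_1)|^2G(x_2)^2\bigr)^2
=\frac{g_0}2\norm{f^2}_2^2+\delta\,\frac{g_0}2\norm{U^2-S}_2^2,
\]
where $S(x)=|q(x_1)|^2G(x_2)^2$. Add the three bounds and use \eqref{scale} and \eqref{TF1}. Since $\int G^4=1$, we have $\norm{|q|^2-p^2}_2=\norm{S-U_0^2}_2$, and therefore
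\[
\frac1\delta\Bigl(E(u)-\frac{\kappa^2-\ep^2}{8\pi}\Bigr)
\ge J+\frac{g_0}2\Bigl(\norm{U^2-S}_2^2+\norm{S-U_0^2}_2^2\Bigr)
\ge J+\frac{g_0}4\norm{U^2-U_0^2}_2^2 .
\]
As $U$ and $U_0$ are nonnegative, $|U^2-U_0^2|\ge|U-U_0|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:strong}}

The functions $q$ with $\hat q\in C_c^\infty(\R)$ are dense in $\mathscr S(\R)$, hence they approximate $p$ in the norm $\norm{(1+|t|)q}_2+\norm q_4$. So in Lemma \ref{lem:up} we can fix $q$ with $\mathcal E(q)$ as close to $J$ as we wish. Since $\delta\to0$ and $\kappa^2\delta\to0$, the upper limit of the left side of \eqref{limit} is at most $J$. Since $\ep^2/\delta\to0$, Lemma \ref{lem:low} shows that the lower limit is at least $J$. This proves \eqref{limit}.

If $E(u)\le I(\ep,\kappa)+o(\delta)$, then \eqref{limit} and \eqref{lower} give $\norm{U-U_0}_4\to0$. Finally $\norm U_2=\norm{U_0}_2=1$, so that
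\[
\norm{U-U_0}_2^2=2\int_{\R^2}U_0\,(U_0-U)\le2\norm{U_0}_{4/3}\norm{U-U_0}_4\longrightarrow0 .
\]
The theorem is proved.\qed

\begin{oss}\label{rem:g}
Both theorems hold uniformly for $g_0$ in a compact subset of $(0,\infty)$. Indeed, Lemma \ref{lem:approx} does not involve $g_0$, and Lemmas \ref{lem:up} and \ref{lem:low} are explicit. In the last proof, it suffices to argue along sequences on which $g_0$ converges, since $J$ and $p$ depend continuously on $g_0$.
\end{oss}

\end{document}
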